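\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
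\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Gelfand--Graev representation of tame and wild covers]{Gelfand--Graev representation as a Hecke algebra module in every block of a tame cover of $\GL(r)$, and Whittaker dimensions for wild covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$. For every $n$-fold Brylinski--Deligne cover of $\GL_r(F)$ with $p\nmid n$ and every genuine Bernstein block, we decompose the Gelfand--Graev representation into Hecke algebra modules induced from sign characters. This extends a theorem of Zou, which concerns the simple types of the Kazhdan--Patterson and Savin covers. For $p\mid n$ the resulting orbit counts fail. We prove, for all $n$, that the Whittaker dimensions for Kazhdan--Patterson covers are governed by a monic palindromic polynomial attached to each cuspidal representation, whose degree is the inverse of the reducibility point.
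\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a non-archimedean local field of residual characteristic $p$ whose group $\mu_n$ of $n$-th roots of unity has order $n$. Let $\ol G$ be an $n$-fold Brylinski--Deligne cover of $G=\GL_r(F)$. It is called \emph{tame} if $p\nmid n$ and \emph{wild} otherwise. Fix a faithful character $\epsilon$ of $\mu_n$, a maximal unipotent subgroup $U$ of $G$ and a generic character $\psi$ of $U$. The genuine Gelfand--Graev representation is
$$\cV=\ind_{\mu_nU}^{\ol G}(\epsilon\cdot\psi),$$
and the Whittaker dimension $\wh(\pi)$ of an irreducible genuine representation $\pi$ equals $\dim\Hom_{\ol G}(\cV,\pi)$. This number is at most one when $n=1$, but not in general. To control it for all $\pi$ at once, one tries to describe the Bernstein components of $\cV$ as modules over Hecke algebras.

The closest earlier results are the following.
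\begin{itemize}
\item For $n=1$, Chan--Savin \cite{CS} showed that each component is induced from the sign character of a finite Hecke algebra.
\item For tame covers of split groups, Gao--Gurevich--Karasiewicz \cite{GGK} described the pro-$p$ Iwahori component. In this component, Whittaker dimensions can be read off from a finite reductive group; see also Karasiewicz \cite{Kar}.
\item Zou \cite[Theorem 5.1]{ZouGG} treated the simple types $\lambda$ of the tame Kazhdan--Patterson and Savin covers. The component is a sum of modules induced from sign characters, indexed by the orbits of a symmetric group $\fS_k$ on a finite abelian group $\cX(\lambda)$. For the same tame covers, Gao--Wang--Zou \cite{GWZ} then determined all wavefront sets.
\item Much less is known for wild covers. Kazhdan--Patterson \cite[\S II.2]{KP} proved uniqueness of the Whittaker model of certain exceptional representations by a global argument. The general wild case is listed as an open direction in \cite{Li}, even for exceptional representations.
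\end{itemize}

Zou's theorem thus has three restrictions: on the cover, on the block and on $n$. We remove the first two. The third cannot simply be dropped, and we prove a substitute for wild covers.

\subsection{Main theorems and applications}

Let $\ol G$ be tame. Each genuine block has a projective generator $\Pi_\varrho$, built from a cuspidal representation $\varrho$ of a Levi subgroup of a product $\cG$ of finite general linear groups (\S\ref{ss:gen}). Put $\cH=\End_{\ol G}(\Pi_\varrho)^{\mathrm{op}}$. For the block of a simple type $\lambda$, this is the usual Hecke algebra $\cH(\ol G,\lambda)$. The commutator of the cover produces a family of twists of $\varrho$, indexed by a finite abelian group $\cX(\varrho)$. Write $\sim$ for conjugacy of these twists under $\cG$.

\begin{theorem}[\emph{cf.} Theorem \ref{thm:main}]\label{thm:A}
For every tame Brylinski--Deligne cover of $\GL_r(F)$ and every genuine block, there is an isomorphism of $\cH$-modules
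$$\Hom_{\ol G}(\Pi_\varrho,\cV)\cong\bigoplus_{\cO\in\cX(\varrho)/\sim}\cH\otimes_{\cH_\cO}\varepsilon_\cO,$$
where
\begin{itemize}
\item $\cH_\cO\subset\cH$ is the finite Hecke algebra of a product of symmetric groups, namely the stabilizer of a twist in $\cO$;
\item $\varepsilon_\cO$ is its sign character.
\end{itemize}
For a simple type $\lambda$, the index set is $\cX(\lambda)/\fS_k$.
\end{theorem}

For the simple types of the Kazhdan--Patterson and Savin covers, all the $\cH_\cO$ can be taken inside one finite Hecke algebra, and we recover Zou's theorem. For other covers this can be impossible (Example \ref{ex:nonsplit}). Theorem \ref{thm:A} expresses the Whittaker dimension of every irreducible representation as a multiplicity for the finite group $\cG$ (Corollary \ref{cor:all}). For discrete series it gives the following.

\begin{corollary}[\emph{cf.} Proposition \ref{prop:ds}]
Every discrete series representation $\pi$ of a tame Brylinski--Deligne cover of $\GL_r(F)$ contains a simple type $\lambda$, and $\wh(\pi)=|\cX(\lambda)/\fS_k|$.
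\end{corollary}

Now let $n$ be arbitrary, and consider the Kazhdan--Patterson covers with twisting parameter $\bc$. To a unitary cuspidal representation $\rho$, Kaplan--Lapid--Zou \cite{KLZ} attach a real reducibility point $s_\rho>0$, which they leave undetermined. They also attach to it a segment representation $Z_k$ and a discrete series representation $L_k$ for each length $k$. For a representation $\pi$ of the cover of $\GL_r(F)$, put
$$w(\pi)=d_r|d_r|_F^{-1/2}\wh(\pi),\qquad d_r=\gcd(n,(2\bc+1)r-1).$$

\begin{theorem}[\emph{cf.} Theorem \ref{thm:wild}]\label{thm:B}
For every Kazhdan--Patterson cover, tame or wild, $n_\rho=1/s_\rho$ is an integer. The series $P_\rho(t)=\sum_{k\geq0}w(Z_k)t^k$ is a monic palindromic polynomial of degree $n_\rho$ with positive coefficients, and
$$\sum_{k\geq0}w(L_k)t^k=P_\rho(-t)^{-1}.$$
In particular, $Z_k$ is generic if and only if $k\leq n_\rho$, and $Z_{n_\rho}$ has a unique Whittaker model.
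\end{theorem}

The polynomials $P_\rho$ determine the Whittaker dimensions of all irreducible representations. There is a corresponding formula for the discrete series of every Brylinski--Deligne cover (Corollary \ref{cor:wild}). In the tame case, \cite[(10.2)]{ZouGG} amounts to $P_\rho(t)=(1+t)^{n_\rho}$. This fails for some $\rho$ whenever $p\mid n$, and for the double cover of $\GL_2(\mathbb Q_2)$ no finite abelian group gives the correct orbit counts (Example \ref{ex:wild}).

Our results for wild covers are less complete than for tame ones. They concern dimensions, not the isomorphism class of the Hecke module, and we do not evaluate $n_\rho$ or the inner coefficients of $P_\rho$ for general $\rho$.

\subsection{Sketch of proof}

The proof of Theorem \ref{thm:A} uses no presentation of $\cH$, so \cite[Assumption 4.5]{ZouGG} is not needed. We treat together all blocks with the same endo-classes, in three steps.
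\begin{enumerate}
\item On pro-$p$ subgroups, a representation induced from a genuine cuspidal representation is a multiple of a representation of the linear group. This transports dimension counts from $G$ to $\ol G$.
\item The Whittaker datum of Pa\v sk\=unas--Stevens gives a map to $\cV$ from a representation built out of the Gelfand--Graev representation of $\cG$. Jacquet modules show that it is onto the blocks in question. The datum and the support argument are those of \cite[\S\S6--7]{ZouGG}.
\item Step (1) shows that the map is injective. It remains to decompose the Gelfand--Graev representation of $\cG$.
\end{enumerate}

The proof of Theorem \ref{thm:B} is local and uses no types. We show that $Z_k$ is unitarizable by Tadi\'c's method of ends of complementary series \cite{Tad}. Bernstein's bound on the derivatives of a unitary representation \cite{Ber} then shows that $Z_k$ is not generic for large $k$. For such $k$, we compute the space of Rankin--Selberg functionals on $Z_k\otimes Z_k^\vee$ by the filtration used in \cite{JPSS}, before and after Fourier transform. Comparing the two answers gives the symmetry of $P_\rho$.

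\section{Notations}

We write $q$ for the cardinality of the residue field of $F$, $\varpi$ for a uniformizer and $(\cdot,\cdot)_n$ for the Hilbert symbol. Put $G_r=\GL_r(F)$, $\nu=|\det|_F$ and $G_r^\circ=\{g\in G_r\mid\det g\in F^{\times n}\}$. For a Levi subgroup $M=\prod G_{r_i}$, put $M^\circ=\prod G_{r_i}^\circ$.

All representations are smooth and complex. We write $\pi^\vee$ for the contragredient and $\pi^c$ for the complex conjugate of $\pi$. Two representations are \emph{proportional} if they have isomorphic positive multiples. A \emph{discrete series} representation is an irreducible, essentially square-integrable one.

Compact induction, without normalization, is denoted by $\ind$. For a parabolic subgroup $P=MN$ with opposite $P^-=MN^-$, the functors $i_P$ and $r_P$ are normalized parabolic induction and restriction, for a linear group or its cover. The preimage of $H\subset G$ in $\ol G$ is $\ol H$. Representations of $\ol H$ are genuine, that is, $\mu_n$ acts by $\epsilon$, unless they arise by duality or complex conjugation. Given a splitting of $H$ and a representation $\tau$ of $H$, we write $\epsilon\cdot\tau$ for the corresponding representation of $\ol H$.

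\section{Metaplectic covers of $\GL_r(F)$}

In this section $n$ is arbitrary.

\subsection{General theory}\label{ss:general}

As in \cite[\S3]{ZouGG}, the Brylinski--Deligne covers are defined by the cocycles $\sigma_{\det}^{\bc}\sigma_{\mathrm{KP}}^{\bd}$ with $\bc,\bd\in\Z$. Here $\sigma_{\det}(g,g')=(\det g,\det g')_n$, and $\sigma_{\mathrm{KP}}$ is the block-compatible cocycle of \cite{BLS}, a product of Hilbert symbols. The Kazhdan--Patterson covers are those with $\bd=1$, and the Savin cover has $(\bc,\bd)=(-1,2)$.

Unipotent radicals split uniquely in $\ol G$. If the cover is tame, so do pro-$p$ subgroups. By uniqueness, these splittings are compatible with inclusion and conjugation, and we use them without comment. A tame cover also splits over any maximal compact subgroup.

We use the following parts of Bernstein's theory for covers \cite{KS,FP}: the block decomposition, the geometric lemma, the second adjunction $\Hom(i_{P^-}\tau,\pi)=\Hom(\tau,r_P\pi)$, and the fact that finitely generated representations are noetherian. Moreover, for any $P$ with Levi factor $M$, the functor $i_P$ takes a finitely generated projective generator of a cuspidal block of $\ol M$ to one of the corresponding block of $\ol G$.

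For $\pi$ of finite length, put $\wh(\pi)=\dim\pi_{U,\psi}$, and similarly for Levi subgroups. This is finite, additive and independent of $(U,\psi)$, and $\wh(i_P\tau)=\wh(\tau)$ by \cite{Banks}. We have
$$\dim\Hom_{\ol G}(\cV,\pi)=\wh(\pi^\vee)=\wh(\pi).$$
The first equality is Frobenius reciprocity. The second holds for twists of unitarizable representations by complex conjugation. It therefore holds for standard modules, which span the Grothendieck group by the Langlands classification \cite{BJ}.

\begin{lemma}\label{lem:KP}
Let $\pi$ be an irreducible representation of $\ol G$. There is an irreducible representation $\pi'$ of a Kazhdan--Patterson cover of $G$ of degree $n'=n/\gcd(n,\bd)$, genuine for a suitable faithful character, such that $\pi$ and $\pi'$ restrict to proportional projective representations of $G^\circ$ with the same cocycle.
\end{lemma}

\begin{proof}
Since $(a,b)_{n'}=(a,b)_n^{n/n'}$, we have $\epsilon((a,b)_n)^{\bd}=\epsilon'((a,b)_{n'})$ for a faithful character $\epsilon'$ of $\mu_{n'}$. So the complex-valued cocycles of $\ol G$ and of the untwisted $n'$-fold Kazhdan--Patterson cover differ by a power of $\epsilon\circ\sigma_{\det}$. This factor is trivial when either argument lies in $G^\circ$. Hence the two covers give the same projective representations of $G^\circ$, with the same conjugation action of $G$.

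Choose $\pi'$ sharing a constituent with $\pi$ on $G^\circ$. By Clifford theory, both restrictions are multiples of the sum of the distinct conjugates of this constituent.
\end{proof}

Since $G^\circ$ has finite index, $\pi$ is a discrete series representation if and only if $\pi'$ is.

\subsection{Kazhdan--Patterson covers}\label{ss:KP}

Assume $\bd=1$, and let $M=G_{r_1}\times\dots\times G_{r_k}\subset G_r$ with all $r_i\geq1$. Two irreducible representations of $\ol M$ are \emph{weakly equivalent} if they differ by a character of $M/M^\circ$.

For $i\ne j$, the groups $\ol{G_{r_i}}$ and $\ol{G^\circ_{r_j}}$ commute. By Clifford theory, the restriction to $\ol{M^\circ}$ of an irreducible representation $\sigma$ of $\ol M$ is therefore proportional to $\boxtimes_i\pi_i|_{\ol{G_{r_i}^\circ}}$, for irreducible representations $\pi_i$ of $\ol{G_{r_i}}$ that are unique up to weak equivalence. One calls $\sigma$ a \emph{metaplectic tensor product} of the $\pi_i$ \cite[\S4]{KLZ}.

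Put $X=F^\times/F^{\times n}$ and
$$c_r=\big|\{z\in X\mid z^{(2\bc+1)r-1}=1\}\big|^{1/2}=d_r|d_r|_F^{-1/2}.$$
The next lemma is essentially contained in \cite[\S\S3--4]{KLZ}. We include a proof because the constants matter.

\begin{lemma}\label{lem:size}
Let $\sigma$ be a metaplectic tensor product of $\pi_1,\dots,\pi_k$.
\begin{enumerate}
\item It is determined by its weak equivalence class and the character by which $Z(\ol{G_r})$ acts, and $\dim\End_{\ol{M^\circ}}(\sigma)=|X|^k/c_r^2$.
\item In the real Grothendieck group of $\ol{M^\circ}$, we have $c_r\,\sigma=\boxtimes_i(c_{r_i}\pi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension in (1) is the order of the group $\Sigma$ of characters $\chi$ of $M/M^\circ$ with $\sigma\chi\cong\sigma$. The commutator in $\ol M$ of $z=(z_iI_{r_i})$ and $g=(g_i)$ is, up to inversion,
$$\prod_i\big(z_i^{-1}\det(z)^{2\bc+1},\det g_i\big)_n.$$
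So conjugation by $Z(M)$ gives a homomorphism $X^k\to\Sigma$. Its kernel $Z'$ consists of the scalars $z\in X$ with $z^{(2\bc+1)r-1}=1$. Hence $|\Sigma|\geq|X|^k/c_r^2$.

These scalars form the image of $Z(\ol{G_r})$, so $\Sigma$ is trivial on them. Moreover $Z'$ embeds in $M/M^\circ$, because $z\in Z'$ and $z^r=1$ imply $z=1$. Thus $\Sigma$ is exactly the annihilator of $Z'$, which proves (1). The two sides of (2) are proportional, and by (1) the sum of the squared multiplicities is $|X|^k$ on each side.
\end{proof}

Let $\cR$ be the free abelian group on the weak equivalence classes of irreducible representations of all the $\ol{G_r}$, $r\geq0$. Parabolic induction of metaplectic tensor products makes it a commutative ring, with product $\times$ \cite{KLZ}. By Lemma \ref{lem:size}(2), $w(\pi)=c_r\wh(\pi)$ is a ring homomorphism $\cR\to\R$.

We recall the classification of \cite[\S\S6--7]{KLZ}, which does not assume tameness. Let $\rho$ be an irreducible unitary cuspidal representation of $\ol{G_{r_0}}$. There is a unique $s=s_\rho>0$ such that $\rho\times\rho\nu^s$ is reducible. For real $a,b$ with $b-a\in\Z_{\geq0}$, there are irreducible representations $Z[a,b]$ and $L[a,b]$, characterized up to weak equivalence as follows. Their Jacquet modules for the composition $(r_0,\dots,r_0)$ are metaplectic tensor products of $\rho\nu^{as},\rho\nu^{(a+1)s},\dots,\rho\nu^{bs}$, in this order for $Z[a,b]$ and in the reverse order for $L[a,b]$. They have the following properties.
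\begin{itemize}
\item[(K1)] The non-zero Jacquet modules of $Z[a,b]$ for maximal standard parabolic subgroups are metaplectic tensor products of $Z[a,j]$ and $Z[j+1,b]$, for $j=a,\dots,b-1$. The representation $(Z[a,b]^\vee)^c$ is weakly equivalent to $Z[-b,-a]$.
\item[(K2)] The product $Z[a,b]\times Z[a',b']$ is irreducible if $a-a'\notin\Z$ or if one segment contains the other.
\item[(K3)] As $\rho,a,b$ vary, the $L[a,b]$ are the discrete series representations, and their products span $\cR$.
\end{itemize}
We record a cuspidal constituent of a Jacquet module by its word of exponents, such as $(a,a+1,\dots,b)$. By the geometric lemma, the words of a product are the shuffles of the words of its factors. Put $Z_k=Z[\frac{1-k}2,\frac{k-1}2]$ and $L_k=L[\frac{1-k}2,\frac{k-1}2]$. Empty segments give $1\in\cR$.

\section{Simple type theory}

From here to the end of Section \ref{sec:tame}, the cover is tame and $\bc,\bd$ are arbitrary.

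\subsection{The linear group}

An \emph{endo-parameter} is a formal sum $\bT=\sum_im_i\Theta_i$ of distinct endo-classes, possibly including the trivial one, with $m_i\geq1$ and $\sum m_i\deg\Theta_i=r$.

Realize $\Theta_i$ by a maximal simple character of $\Aut_F(E_i^{m_i})$, where $E_i=F[\beta_i]$, relative to the lattice chain generated by $\mathfrak o_{E_i}^{m_i}$. Choose a $\beta$-extension of it \cite{BK}. Taking products over $i$ gives a Levi subgroup $L=\prod_i\Aut_F(E_i^{m_i})$ of $G$, compact open subgroups $H^1\subset J^1\subset J$ of $L$, a character $\theta$ of $H^1$ and a representation $\kappa$ of $J$. The groups $H^1$ and $J^1$ are pro-$p$ and normal in $J$, the character $\theta$ is normalized by $J$, and
$$\cG=J/J^1=\prod_i\GL_{m_i}(\boldsymbol l_i),$$
where $\boldsymbol l_i$ is the residue field of $E_i$. We fix these data for each $\bT$, together with a parabolic subgroup $Q$ of $G$ with Levi factor $L$.

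A composition of each $m_i$ determines a block upper triangular parabolic subgroup $P=MN$ of $L$, which we call \emph{standard}, and a parabolic subgroup $\cP=\cM\cN$ of $\cG$. A subscript $M$ on a group denotes its intersection with $M$. We need the following facts.
\begin{itemize}
\item[(T1)] (\cite[\S\S7.1--7.2]{BK}, \cite[\S5]{SS}.) The groups $H^1$ and $J^1$ have Iwahori decompositions relative to $(M,P)$, and $\theta$ is trivial on $H^1\cap N$ and $H^1\cap N^-$. The $J^1\cap N$-fixed vectors of $\kappa$ form a representation $\kappa_P$ of $H^1(J\cap P)$, trivial on $J\cap N$, whose restriction to $H^1(J^1\cap P)$ induces $\kappa|_{J^1}$. Its restriction $\kappa_M$ to $J_M$ is a tensor product of $\beta$-extensions of maximal simple characters, with the endo-classes $\Theta_i$. Any other parabolic subgroup with Levi factor $M$ gives an isomorphic $\kappa_M$.
\item[(T2)] (\cite{BK}, \cite[\S8]{BH96}.) For $\varrho$ an irreducible cuspidal representation of $\cM$, the pair $(J_M,\kappa_M\otimes\varrho)$ is a maximal simple type of $M$. Every maximal simple type of a Levi subgroup of $G$ is $G$-conjugate to one of these, for a unique $\bT$.
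\item[(T3)] (\cite[\S5]{SZ}, \cite[\S5]{MS}, \cite[\S5]{SS}.) Let $\bK_M=\Hom_{J_M^1}(\kappa_M,\cdot)$, an exact functor from representations of $M$ to representations of $\cM$. Then $\bK_L(\pi)^{\cN}\cong\bK_M(r_P\pi)$. If $\sigma_0$ is irreducible and contains the maximal simple type $\kappa_M\otimes\varrho$, then $\bK_M(\sigma_0)\cong\varrho$ and $\bK_L(i_P\sigma_0)\cong i_{\cP}\varrho$. The functor $\bK_L$ kills an irreducible representation unless, for each $i$, the cuspidal support of its $i$-th factor consists of representations of endo-class $\Theta_i$.
\end{itemize}

Suppose that $M$ has $k$ factors. Let $Y\cong\Z^k$ be the group of elements acting on each factor by a power of a fixed uniformizer of the relevant $E_i$. It normalizes $J_M$, $J_M^1$, $H_M^1$, $\theta|_{H_M^1}$ and $\kappa_M$, and acts trivially on $\cM$. The group $\bJ_M=YJ_M$ has $J_M$ as its unique maximal compact subgroup.

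\subsection{Comparison with the cover}

Fix a splitting of a maximal compact subgroup of $G$ containing $J$. Then $\bK_M$ is also defined on representations of $\ol M$.

Conjugation by $y\in Y$ changes the splitting of $J_M$ by a homomorphism $J_M\to\mu_n$, which is trivial on $J_M^1$. So there is a character $\chi_y$ of $\cM$, of order dividing $n$, such that
\begin{equation}\label{eq:twist}
{}^y\big(\epsilon\cdot(\kappa_M\otimes\tau)\big)\cong\epsilon\cdot(\kappa_M\otimes\tau\chi_y)
\end{equation}
for every representation $\tau$ of $\cM$. The group $M\cap\prod\GL_{m_i}(\mathfrak o_{E_i})$ surjects onto $\cM$ and commutes with $y$ in $G$. On it, $\chi_y$ is $\epsilon$ applied to the commutator with $y^{-1}$ in $\ol G$. Hence $y\mapsto\chi_y$ is a homomorphism, compatible with permutations of the factors.

\begin{proposition}[{\cite[Theorem 1.1 and \S\S6, 8]{ZouST}}]\label{prop:zou}
Let $M$ be a Levi subgroup of $G$. Every irreducible cuspidal representation $\sigma$ of $\ol M$ contains the genuine lift $\epsilon\cdot(\kappa_M\otimes\varrho)$ of a maximal simple type of $M$. This lift is unique up to conjugacy, and is a type for the block of $\sigma$. Moreover $\sigma=\ind_{\ol{\bJ_M}}^{\ol M}\Lambda$ for an irreducible representation $\Lambda$ containing it.
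\end{proposition}

In particular, each genuine block of $\ol G$ has a well-defined endo-parameter.

Keep the notation of the proposition. Put $D=\dim\Lambda/\dim(\kappa_M\otimes\varrho)$. Let $\Lambda_0$ be an extension of $\kappa_M\otimes\varrho$ to $\bJ_M$, so that $\sigma_0=\ind_{\bJ_M}^M\Lambda_0$ is an irreducible cuspidal representation of $M$. Write $\pi\approx D\pi_0$ if $\pi$ and $\pi_0^{\oplus D}$ are isomorphic on every open pro-$p$ subgroup.

\begin{lemma}\label{lem:compare}
We have $\wh(\sigma)=D$ and $\sigma\approx D\sigma_0$. If $P',P''$ are parabolic subgroups of a Levi subgroup of $G$, and $P'$ has Levi factor $M$, then
$$i_{P'}\sigma\approx D\,i_{P'}\sigma_0\quad\text{and}\quad r_{P''}i_{P'}\sigma\approx D\,r_{P''}i_{P'}\sigma_0.$$
\end{lemma}

\begin{proof}
By Clifford theory and \eqref{eq:twist}, $\Lambda|_{J_M}$ is a sum of $D$ representations $\kappa_M\otimes\varrho\chi_y$. So $\Lambda$ and $\Lambda_0^{\oplus D}$ agree on every pro-$p$ subgroup of $\bJ_M$.

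Let $H$ be an open pro-$p$ subgroup or a maximal unipotent subgroup of $M$. All the groups $\bJ_M\cap gHg^{-1}$ are pro-$p$, so Mackey's formula gives $\sigma|_H\cong\sigma_0^{\oplus D}|_H$. Since $\wh(\sigma_0)=1$, the first two claims follow.

The relation $\approx$ is preserved by conjugation. By Mackey's formula it is preserved by parabolic induction, because an open pro-$p$ subgroup of a parabolic subgroup projects onto an open pro-$p$ subgroup of its Levi factor. The last claim now follows from the geometric lemma, since representations of compact groups are semisimple.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $P=MN$ be standard, and let $\tau$ be a finite-dimensional representation of $\cM$. Then
$$\ind_{\ol J}^{\ol L}\big(\epsilon\cdot(\kappa\otimes i_\cP\tau)\big)\cong i_{P^-}\ind_{\ol{J_M}}^{\ol M}\big(\epsilon\cdot(\kappa_M\otimes\tau)\big).$$
\end{proposition}

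\begin{proof}
Consider the pro-$p$ group $J_*=(J\cap N)J_M^1(H^1\cap N^-)$. For a representation $\pi$ of $\ol L$, (T1) gives $\bK_L(\pi)^\cN=\Hom_{J_*}(\kappa_P,\pi)$. Projection to the Jacquet module thus defines a natural $\cM$-equivariant map
$$\alpha_\pi:\bK_L(\pi)^\cN\longrightarrow\bK_M(r_P\pi).$$

If $\pi$ has finite length, $\alpha_\pi$ is surjective by the argument of Jacquet's lemma. Indeed, lift a basis of the finite-dimensional target to maps $\phi_i\in\Hom_{J_M^1}(\kappa_M,\pi)$. Choose $z\in Z(\ol M)$ such that the images of all the $z\phi_i$ are fixed by $H^1\cap N^-$. The averages of the $z\phi_i$ over $J\cap N$ then lie in $\Hom_{J_*}(\kappa_P,\pi)$. They map to a basis, since $z$ acts invertibly on the target.

If $\pi$ is induced from an irreducible cuspidal representation, the source and target have the same dimension, by Lemma \ref{lem:compare} and (T3). Both functors are exact, so $\alpha$ is bijective on every subquotient of such a $\pi$. In particular it is bijective on every irreducible representation.

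Let $A$ and $B$ be the left and right sides in the statement. They are finitely generated and projective. They represent the functors $\Hom_\cM(\tau,\bK_L(\cdot)^\cN)$ and $\Hom_\cM(\tau,\bK_M(r_P\,\cdot))$, the latter by the second adjunction. So $\alpha$ comes from a map $B\to A$ that induces a bijection on homomorphisms to each irreducible representation. Its cokernel is finitely generated and has no irreducible quotient, hence is zero. The map therefore splits, and its kernel vanishes for the same reason.
\end{proof}

\subsection{Projective generators and Hecke algebras}\label{ss:gen}

For a representation $\tau$ of $\cG$, put
$$\bI(\tau)=\bI_{\bT}(\tau)=i_{Q^-}\ind_{\ol J}^{\ol L}\big(\epsilon\cdot(\kappa\otimes\tau)\big).$$
The functor $\bI$ is exact and faithful, and it is left adjoint to $\bK_L\circ r_Q$.

For $M$ standard and $\varrho$ irreducible cuspidal, put $\Pi_\varrho=\bI(i_\cP\varrho)$. By Proposition \ref{prop:induction},
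\begin{equation}\label{eq:Pi}
\Pi_\varrho\cong i_{Q^-}i_{P^-}\ind_{\ol{J_M}}^{\ol M}\big(\epsilon\cdot(\kappa_M\otimes\varrho)\big).
\end{equation}
By Proposition \ref{prop:zou}, (T2) and \S\ref{ss:general}, this is a projective generator of a block, and every genuine block arises in this way. By \eqref{eq:twist} and \eqref{eq:Pi}, translation by a lift of $y\in Y$ gives an isomorphism
\begin{equation}\label{eq:y}
\Pi_{\varrho\chi_y}\cong\Pi_\varrho.
\end{equation}

\begin{lemma}\label{lem:same}
Fix $\bT$. Then $\Pi_{\varrho'}$ and $\Pi_\varrho$ lie in the same block if and only if $(\cM',\varrho')$ is $\cG$-conjugate to $(\cM,\varrho\chi_y)$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Conjugate cuspidal pairs in $\cG$ have isomorphic inductions, so the condition is sufficient by \eqref{eq:y}.

Conversely, suppose that the blocks agree. Then some $g\in G$ conjugates $(M,\sigma)$ to $(M',\sigma')$, where $\sigma$ and $\sigma'$ are irreducible and contain the two types. The element $g$ matches the factors of $M$ and $M'$ and respects their endo-classes. So $g\in vM$ for a permutation matrix $v\in\prod\GL_{m_i}(\mathfrak o_{E_i})$. As $v\in J$, it preserves $\kappa$ and the splitting, and by (T1) it takes $\kappa_M$ to $\kappa_{M'}$.

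We may therefore assume $(M',\sigma')=(M,\sigma)$, so that $\varrho'$ occurs in $\bK_M(\sigma)$. This space has dimension $D\dim\varrho$ by Lemma \ref{lem:compare} and (T3). It thus equals its subspace $\bK_M(\Lambda)$, which is a sum of twists $\varrho\chi_y$.
\end{proof}

Put $\cH=\End_{\ol G}(\Pi_\varrho)^{\mathrm{op}}$ and
$$Y_\varrho=\{y\in Y\mid\varrho\chi_y\cong\varrho\},\qquad\cX(\varrho)=Y/Y_\varrho.$$
Write $y\sim y'$ if $(\cM,\varrho\chi_y)$ and $(\cM,\varrho\chi_{y'})$ are $\cG$-conjugate.

The stabilizer $W_y$ of $\varrho\chi_y$ in the relative Weyl group of $\cM$ in $\cG$ is a product of symmetric groups. The algebra $\cH_y=\End_\cG(i_\cP(\varrho\chi_y))^{\mathrm{op}}$ is a finite Hecke algebra of type $W_y$. The representation $i_\cP(\varrho\chi_y)$ has a unique generic constituent $\St(\varrho\chi_y)$. It occurs once and corresponds to the sign character $\varepsilon_y$ of $\cH_y$ \cite[\S\S4--5]{SiZ}. The functor $\bI$ and the isomorphism \eqref{eq:y} embed $\cH_y$ in $\cH$. For a class $\cO\in\cX(\varrho)/\!\sim$, we choose a representative $y$ and put $\cH_\cO=\cH_y$ and $\varepsilon_\cO=\varepsilon_y$.

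\subsection{Simple types}\label{ss:simple}

The simple types $\lambda$ of $\ol G$ correspond to the case $L=G$, $M\cong G_{r_0}^k$ and $\varrho=\varrho_0^{\boxtimes k}$. Then $\Pi_\varrho$ is the compact induction of $\lambda$ \cite[(4.3)]{ZouGG}. So $\cH=\cH(\ol G,\lambda)$, the subalgebra $\cH_0$ is its usual finite part, and $\cX(\varrho)$ is the group $\cX(\lambda)$ of \cite{ZouGG}. A permutation $v\in\fS_k$ takes $\varrho\chi_y$ to $\varrho\chi_{vy}$. Hence the classes for $\sim$ are the $\fS_k$-orbits, and $W_y$ is the stabilizer of the image of $y$ in $\cX(\lambda)$.

Let $l_0$ be the largest divisor of $n$ such that $\varrho_0$ is invariant under twisting by a character of order $l_0$. By \cite[\S\S6--7]{ZouST}, as recalled in \cite[Proposition 4.1 and Theorem 4.4(2)]{ZouGG}, the Hecke algebra of $\epsilon\cdot(\kappa_M\otimes\varrho)$ in $\ol M$ is commutative, and
$$Y_\varrho=\big\{y\in\Z^k\mid l_0\big((2\bc+\bd)r_0(y_1+\dots+y_k)-\bd y_i\big)\equiv0\bmod n\ \text{for all }i\big\}.$$
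Put $n_1=n/\gcd(n,\bd l_0)$. The coordinates of $vy-y$ sum to zero, so
\begin{equation}\label{eq:stab}
W_y=\{v\in\fS_k\mid vy\equiv y\bmod n_1\}.
\end{equation}

\section{Main theorem}

Let $\Gamma=\Gamma_{\bT}$ be the Gelfand--Graev representation of $\cG$. It is the direct sum of the representations $\St(\varrho)$, over the conjugacy classes of cuspidal pairs $(\cM,\varrho)$.

\begin{theorem}\label{thm:main}
Let $\ol G$ be any tame Brylinski--Deligne cover of $\GL_r(F)$.
\begin{enumerate}
\item We have $\cV\cong\bigoplus_{\bT}\bI_{\bT}(\Gamma_{\bT})$, where $\bT$ runs over the endo-parameters.
\item For every $\bT$ and every cuspidal pair $(\cM,\varrho)$, there is an isomorphism of $\cH$-modules
$$\Hom_{\ol G}(\Pi_\varrho,\cV)\cong\bigoplus_{\cO\in\cX(\varrho)/\sim}\cH\otimes_{\cH_\cO}\varepsilon_\cO.$$
\item Suppose that $\varrho$ corresponds to a simple type and that $n$ divides $n_1l_0r_0(2\bc+\bd)$. Then, in (2), each $\cH_\cO$ may be replaced by the parabolic subalgebra of $\cH_0$ attached to the stabilizer of a suitable point of $\cO$.
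\end{enumerate}
\end{theorem}

The divisibility in (3) holds for the Kazhdan--Patterson covers, where $n_1l_0=n$, and for the Savin cover, where $2\bc+\bd=0$. In these two cases (3) is \cite[Theorem 5.1]{ZouGG}.

\begin{example}\label{ex:nonsplit}
The divisibility in (3) cannot be omitted. Take $r=2$, $n=4$, $(\bc,\bd)=(1,0)$ and the trivial Iwahori type. Then $\cX(\lambda)=\Z/2\Z$, with trivial action of $\fS_2$. The conclusion of (3) would give two copies of $\cH\otimes_{\cH_0}\varepsilon_0$, so all Whittaker dimensions in the block would be even.

Let $G^+$ consist of the elements whose determinant has even valuation. The cover is pulled back from a cover of $F^\times$ with commutator $(\cdot,\cdot)_2$, so $\ol{G^+}$ has a genuine character $\xi$ trivial on $\GL_2(\mathfrak o_F)$. Let $\eta$ be the unramified quadratic character of $F^\times$. The principal series $1\times\eta$ of $G$ restricts to $G^+$ as $\pi^+\oplus\pi^-$. Both summands have Iwahori-fixed vectors, and exactly one is $\psi$-generic. Therefore $\ind_{\ol{G^+}}^{\ol G}(\xi\pi^+)$ is irreducible, lies in the block, and has Whittaker dimension one.
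\end{example}

\section{Whittaker datum}

\subsection{The datum of Pa\v sk\=unas--Stevens}

Fix $\bT$. We apply the following result to each factor of $L$; see also \cite[Theorem 6.1]{ZouGG}.

\begin{proposition}[{\cite[Theorems 2.6 and 3.3]{PS}}]\label{prop:PS}
There is a maximal unipotent subgroup $U_L$ of $L$ containing $N^-$ for every standard $P=MN$, and a generic character $\psi=\chi\psi_b$ of $U_L$, with the following properties.
\begin{enumerate}
\item The character $\chi$ is trivial on these groups $N^-$ and agrees with $\theta$ on $H^1\cap U_L$.
\item The character of $S=(J\cap U_L)H^1$ extending $\chi$ and $\theta$ induces $\kappa|_{SJ^1}$.
\item The image of $J\cap U_L$ in $\cG$ is the lower triangular unipotent subgroup, and $\psi_b|_{J\cap U_L}$ is inflated from a generic character of it.
\end{enumerate}
\end{proposition}

The group $S$ is pro-$p$. Let $\vartheta$ be its character extending $\psi$ and $\theta$. By (2) and (3),
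\begin{equation}\label{eq:monomial}
\ind_S^J\vartheta\cong\kappa\otimes\Gamma.
\end{equation}
For $M$ standard, put $U_M=U_L\cap M$ and $\cV_M=\ind_{\mu_nU_M}^{\ol M}(\epsilon\cdot\psi)$. Let $f_M\in\cV_M$ be the function supported on $\mu_nU_MH_M^1$ with $f_M(uh)=\psi(u)\theta(h)$.

\begin{lemma}\label{lem:cusp}
For every irreducible cuspidal $\varrho$, the $\kappa_M\otimes\varrho$-isotypic subspace of $\cV_M$ lies in the $\ol M$-subrepresentation generated by $f_M$.
\end{lemma}

\begin{proof}
A double coset $U_Mg\ol{J_M}$ supports a non-zero isotypic function if and only if $\kappa_M\otimes\varrho$ contains the character $\psi(g\,\cdot\,g^{-1})$ of $J_M\cap g^{-1}U_Mg$. This group is pro-$p$, so the condition is the same as in the linear group. By Mackey's formula and $\wh(\sigma_0)=1$, it holds on exactly one double coset $U_Mg\bJ_M$.

This double coset is the trivial one. Indeed, $\kappa$ contains a $\chi$-eigenvector for $J\cap U_L$. The vector is fixed by $J^1\cap N^-$, so $\kappa_M$ contains $\chi|_{J\cap U_M}$ by (T1). Also $\varrho$ contains $\psi_b|_{J\cap U_M}$, because cuspidal representations of $\cM$ are generic.

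It is therefore enough to consider an isotypic function supported on $U_M\ol{J_M}y$ with $y\in Y$. After translation by a lift of $y$, it is supported on $U_M\ol{J_M}$ and still transforms by $\theta$ under $H_M^1$ on the right. The set $U_M\ol{J_M}$ is a finite union of double cosets $\mu_nU_MjH_M^1=\mu_nU_MH_M^1j$ with $j\in J_M$. On each of them, the function is a multiple of the translate of $f_M$ by $j^{-1}$.
\end{proof}

\subsection{Jacquet module}

We take for $U$ the product of $U_L$ and the unipotent radical of $Q^-$, and extend $\psi$ to a generic character of $U$. We use the theorem of Bushnell--Henniart \cite[Theorem 2.2]{BH03}, in the form for covers stated in \cite[Proposition 6.2]{ZouGG}.

\begin{proposition}\label{prop:BH}
We have $r_Q\cV\cong\cV_L$, and $r_P\cV_L\cong\cV_M$ for every standard $P=MN$. Suppose that $f\in\cV_L$ is right invariant under a compact open subgroup $N^0$ of $N$ and supported on $U_L\ol MN^0$. Then its image in $\cV_M$ is a non-zero constant times $\delta_P^{1/2}f|_{\ol M}$.
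\end{proposition}

By (T1), $U_LH^1=U_LH_M^1(H^1\cap N)$, and $f_L$ is right invariant under $H^1\cap N$. So the image of $f_L$ in $\cV_M$ is a non-zero multiple of $f_M$.

\section{$\cH$-module structure of the Gelfand--Graev representation}

In this section we prove Theorem \ref{thm:main}.

\subsection{Proof of (1)}

Let $\cV^{\bT}$ be the sum of the components of $\cV$ in the blocks of endo-parameter $\bT$. The function $f_L$ transforms by $\vartheta$ under $S$, so it defines a map
$$\varphi_L:\ind_{\ol S}^{\ol L}(\epsilon\cdot\vartheta)\longrightarrow\cV_L\cong r_Q\cV.$$
By \eqref{eq:monomial} and the second adjunction, this corresponds to a map $\varphi:\bI(\Gamma)\to\cV$. Its image lies in $\cV^{\bT}$, because $\bI(\Gamma)$ is a direct summand of a finite sum of representations $\Pi_\varrho$.

We first show that $\varphi$ maps onto $\cV^{\bT}$. Let $C$ be its cokernel. By naturality of the adjunction, $\varphi_L$ factors through $r_Q(\operatorname{im}\varphi)$, so $f_L$ maps to zero in $r_QC$. For every standard $P$, it follows that $r_Pr_QC$ is a quotient of $\cV_M$ in which $f_M$ maps to zero. By \eqref{eq:Pi} and Lemma \ref{lem:cusp},
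$$\Hom_{\ol G}(\Pi_\varrho,C)=\Hom_{J_M}(\kappa_M\otimes\varrho,r_Pr_QC)=0$$
for all $(\cM,\varrho)$. Hence $C$ has no component of endo-parameter $\bT$.

Next, suppose that the kernel $C'$ of $\varphi$ is non-zero. It is finitely generated, so it has an irreducible quotient. Hence it has a non-zero map to some $\pi=i_{P'}\sigma$, where $\sigma$ is an irreducible cuspidal representation of a Levi subgroup, of endo-parameter $\bT$.

The contragredient $\cV^\vee$ is injective, since twisted coinvariants under $U$ form an exact functor. So the contragredient of the sequence $0\to C'\to\bI(\Gamma)\to\cV^{\bT}\to0$ splits. As $\Hom(A,\pi)=\Hom(\pi^\vee,A^\vee)$ for every $A$, we obtain an exact sequence
$$0\to\Hom_{\ol G}(\cV,\pi)\to\Hom_{\ol G}(\bI(\Gamma),\pi)\to\Hom_{\ol G}(C',\pi)\to0.$$
By Lemma \ref{lem:compare}, the first term has dimension $\wh(\sigma)=D$, and the second has dimension
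$$\dim\Hom_S(\vartheta,r_Qi_{P'}\sigma)=D\dim\Hom_S(\vartheta,r_Qi_{P'}\sigma_0)=D\dim\Hom_\cG\big(\Gamma,\bK_L(r_Qi_{P'}\sigma_0)\big).$$

The terms of the geometric lemma for $r_Qi_{P'}\sigma_0$ are indexed by the ways of distributing the factors of $\sigma_0$ among the factors of $L$. Exactly one distribution respects the endo-classes. By (T3), $\bK_L$ kills the other terms and takes this one to some $i_\cP\varrho$, which has exactly one generic constituent. So the second term also has dimension $D$, and $\Hom_{\ol G}(C',\pi)=0$. This contradiction proves (1).

\subsection{Proof of (2)}

By (1) and Lemma \ref{lem:same}, the component of $\cV$ in the block of $\Pi_\varrho$ is
$$\bigoplus_{y\in\cX(\varrho)/\sim}\bI(\St(\varrho\chi_y)).$$
Let $e\in\cH_y$ be the central idempotent of $\varepsilon_y$. It projects $i_\cP(\varrho\chi_y)$ onto $\St(\varrho\chi_y)$. Through \eqref{eq:y}, it therefore projects $\Pi_\varrho$ onto a copy of $\bI(\St(\varrho\chi_y))$. Thus
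$$\Hom_{\ol G}\big(\Pi_\varrho,\bI(\St(\varrho\chi_y))\big)\cong\cH e\cong\cH\otimes_{\cH_y}\varepsilon_y.$$

\subsection{Proof of (3)}

The hypothesis says that $n_1\Z^k\subset Y_\varrho$. So every orbit has a representative with $0\leq y_1\leq\dots\leq y_k<n_1$. By \eqref{eq:stab}, $W_y$ is then the stabilizer of $y$ itself.

Let $P'=M'N'$ be the standard parabolic subgroup obtained by merging the factors of $M$ on which the $y_i$ are equal. Write $\St'$ for the analogue of $\St$ in $\cM'$. Distinct factors of $\St'(\varrho\chi_y)$ have disjoint cuspidal supports, so $\St(\varrho\chi_y)=i_{\cP'}\St'(\varrho\chi_y)$.

Since $y$ is a power of the uniformizer on each factor of $M'$, formula \eqref{eq:twist} applies to $M'$. So $\chi_y$ extends to $\cM'$, and $y$ conjugates $\epsilon\cdot(\kappa_{M'}\otimes\St'(\varrho))$ to $\epsilon\cdot(\kappa_{M'}\otimes\St'(\varrho\chi_y))$. Proposition \ref{prop:induction} now gives
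$$\bI(\St(\varrho\chi_y))\cong\bI(i_{\cP'}\St'(\varrho)).$$
The right side is the image in $\Pi_\varrho$ of the sign idempotent of the parabolic subalgebra of $\cH_0$ attached to $W_y$. We conclude as in (2). \qed

\section{Calculation of Gelfand--Graev dimension---The tame case}\label{sec:tame}

Theorem \ref{thm:main} and adjunction give the following formula.

\begin{corollary}\label{cor:all}
For $\pi$ of finite length in the block of $\Pi_\varrho$, we have
$$\wh(\pi)=\dim\Hom_\cG\big(\Gamma,\bK_L(r_Q\pi)\big)=\sum_{\cO}\dim\Hom_{\cH_\cO}\big(\varepsilon_\cO,\Hom_{\ol G}(\Pi_\varrho,\pi)\big).$$
\end{corollary}

\begin{proposition}\label{prop:ds}
Let $\pi$ be a discrete series representation of a tame Brylinski--Deligne cover of $G$. Then $\pi$ contains a simple type $\lambda$, and in the notation of \S\ref{ss:simple},
$$\wh(\pi)=|\cX(\lambda)/\fS_k|=\frac{|\cX(\lambda)|}{n_1^k}\binom{n_1+k-1}{k}.$$
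\end{proposition}

\begin{proof}
Take $\pi'$ as in Lemma \ref{lem:KP}. By \cite[Propositions 9.10 and 9.12]{ZouST}, it contains a simple type, attached to some $\varrho'$, and $\Hom(\Pi_{\varrho'},\pi')$ is a line on which $\cH_0$ acts by the sign character. By the proof of Theorem \ref{thm:main}(3), every $\St(\varrho'\chi_y)$ occurs in $\bK_G(\pi')$. By \eqref{eq:y}, the space $\Hom_\cG(i_\cP(\varrho'\chi_y),\bK_G(\pi'))$ is a line. With Lemma \ref{lem:same}, this shows that all constituents of $\bK_G(\pi')$ are generic.

Here $\cG=\GL_m(\boldsymbol l)$. The preimage of $\SL_m(\boldsymbol l)$ in $J$ is generated by pro-$p$ subgroups, so it lies in $G^\circ$ and its splitting is unique. Hence $\bK_G(\pi)$ and $\bK_G(\pi')$ are proportional on $\SL_m(\boldsymbol l)$, and they have the same constituents up to twisting by characters. So all constituents of $\bK_G(\pi)$ are generic. One of them is $\St(\varrho)$, where $\varrho$ is a twist of $\varrho'$ by a character of $\cG$. Thus $\pi$ contains the simple type $\lambda$ attached to $\varrho$. Corollary \ref{cor:all} and \eqref{eq:y} give
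$$\wh(\pi)=|\cX(\lambda)/\fS_k|\cdot\dim\Hom_{\ol G}(\Pi_\varrho,\pi).$$

We claim that $r_P\pi$ is irreducible. All its constituents have the same real exponent as $r_P\pi'$. By (K3), no non-trivial permutation fixes this exponent. Embedding $\pi$ in a representation induced from an irreducible cuspidal one and applying the geometric lemma proves the claim. So $\Hom_{\ol G}(\Pi_\varrho,\pi)=\Hom_{J_M}(\kappa_M\otimes\varrho,r_P\pi)$ is a simple module over a commutative Hecke algebra, and has dimension one.

Finally, by \eqref{eq:stab}, a permutation with $j$ cycles has $|\cX(\lambda)|n_1^{j-k}$ fixed points in $\cX(\lambda)$. The average of $n_1^j$ over $\fS_k$ is $\binom{n_1+k-1}k$, so Burnside's lemma gives the last equality.
\end{proof}

\section{Calculation of Gelfand--Graev dimension---Arbitrary degree}

Now $n$ is arbitrary. We use the Kazhdan--Patterson covers and the notation of \S\ref{ss:KP}. Fix $\rho$, and put
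$$s=s_\rho,\qquad e_k=w(Z_k),\qquad h_k=w(L_k),\qquad P_\rho(t)=\sum_{k\geq0}e_kt^k.$$
Note that $e_0=h_0=1$.

\begin{theorem}\label{thm:wild}
The number $n_\rho=1/s$ is an integer, and the following hold.
\begin{enumerate}
\item We have $e_k=e_{n_\rho-k}>0$ for $0\leq k\leq n_\rho$, and $e_k=0$ for $k>n_\rho$.
\item We have $\wh(Z_{n_\rho})=1$.
\item We have $\sum_kh_kt^k=P_\rho(-t)^{-1}$.
\end{enumerate}
\end{theorem}

\subsection{Unitarity}

\begin{lemma}\label{lem:unitary}
Every $Z_k$ is unitarizable.
\end{lemma}

\begin{proof}
We first check that in $\cR$, for $k\geq1$,
\begin{equation}\label{eq:linked}
Z[0,k]\times Z[1,k-1]\ \text{is a constituent of}\ Z[0,k-1]\times Z[1,k].
\end{equation}
Both products are contained in $Z[0,k-1]\times Z[1,k-1]\times Z[k,k]$. In each of the three products, the word $(0,1,1,\dots,k-1,k-1,k)$ has multiplicity $2^{k-1}$. The first product is irreducible by (K2), so it is the only constituent of the triple product containing this word. This proves \eqref{eq:linked}.

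We now argue by induction, starting from $Z_1=\rho$. By averaging, unitarizability can be tested on an open subgroup of finite index. Suppose that $Z_k$ is unitarizable, and let $\sigma$ be a metaplectic tensor product of $Z_k$ and $Z_k$. Then $\sigma$ is unitarizable. By Lemma \ref{lem:size}(1), it is isomorphic to its conjugate under the exchange of the two factors.

Realize the representations $I_t=i_P(\sigma\cdot(\nu^t\boxtimes\nu^{-t}))$, $t\in\R$, on a fixed space. They are irreducible for $0\leq t<s/2$ by (K2). The standard intertwining operators $I_t\to I_{-t}$ (see \cite{FS}) give a non-zero family of invariant sesquilinear forms $B_t$, rational in $q^t$. Dividing by $B_t(f,f)$ for a suitable $f$ makes the family Hermitian, by Schur's lemma. After clearing poles, we may assume that $B_t$ is real analytic and non-zero on $[0,s/2]$.

The form $B_t$ is non-degenerate on $[0,s/2)$ and definite at $t=0$. By admissibility and continuity, it is definite on $[0,s/2)$. The graded pieces of the Jantzen filtration at $t=s/2$ carry non-degenerate invariant forms, which are limits of the forms $(s/2-t)^{-j}B_t$. These are semidefinite, hence definite. So all irreducible subquotients of $I_{s/2}$ are unitarizable.

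By \eqref{eq:linked}, one of them is the irreducible representation induced from a metaplectic tensor product $\tau$ of $Z_{k+1}$ and $Z_{k-1}$. The central character of $\tau$ is unitary, so $\tau$ is Hermitian by (K1) and Lemma \ref{lem:size}(1). An invariant Hermitian form on $\tau$ induces one on the induced representation, which must be definite. Hence the form on $\tau$ is definite. Restricting to $\ol{G^\circ_{(k+1)r_0}}$ shows that $Z_{k+1}$ is unitarizable.
\end{proof}

\subsection{Derivatives}

Let $R_m=G_{m-1}V_m$ be the mirabolic subgroup of $G_m$, where $V_m\cong F^{m-1}$ is given by the last column. Let $\psi$ be the standard generic character of the upper triangular unipotent group. For a representation $A$ of $\ol{R_m}$, put
$$\Psi^-A=\nu^{-1/2}A_{V_m},\qquad\Phi^-A=\nu^{-1/2}A_{V_m,\psi}.$$
These are representations of $\ol{G_{m-1}}$ and $\ol{R_{m-1}}$. The space $A$ consists of the compactly supported sections of a sheaf on the dual group $\widehat{V}_m$, on which $G_{m-1}$ has two orbits for $m\geq2$. This gives the exact sequence
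\begin{equation}\label{eq:BZ}
0\to\ind_{\ol{R_{m-1}}V_m}^{\ol{R_m}}(A_{V_m,\psi})\to A\to A_{V_m}\to0
\end{equation}
of \cite[\S3]{BZ}, whose proof is the same for any cover (\emph{cf.} \cite{GWZ}).

The derivatives of a representation $\pi$ of $\ol{G_r}$ are $\pi^{(0)}=\pi$ and $\pi^{(j)}=\Psi^-(\Phi^-)^{j-1}\pi$. Equivalently, $\pi^{(j)}$ is obtained from the normalized Jacquet module for $(r-j,j)$ by taking Whittaker coinvariants in the second factor.

Let $\pi=Z_k$ and $r=kr_0$. By (K1), $\pi^{(j)}=0$ unless $j=ir_0$ for an integer $i$. In that case, for $i<k$, Lemma \ref{lem:size}(2) gives an equality of semisimple representations of $\ol{G^\circ_{r-j}}$:
\begin{equation}\label{eq:der}
\pi^{(j)}=\frac{c_{r-j}}{c_r}\,e_i\cdot Z_{k-i}\,\nu^{-is/2}.
\end{equation}

The proof of the next lemma adapts an argument of Bernstein \cite{Ber}.

\begin{lemma}\label{lem:vanish}
We have $e_i=0$ for $i>1/s$.
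\end{lemma}

\begin{proof}
Let $A$ be a representation of $\ol{R_m}$, $m\geq2$, with a positive definite invariant form. We make two observations.

First, $\Phi^-A$ also has such a form. For $v,v'\in A$, the function $u\mapsto\langle uv,v'\rangle$ on $V_m$ is the Fourier transform of a measure on $\widehat V_m$. This measure is invariant under a compact open subgroup of $G_{m-1}$, whose orbits away from $0$ are open. So it has a locally constant density away from $0$. The density at $\psi$ depends only on the images of $v,v'$ in the stalk $A_{V_m,\psi}$. For $v=v'$ it is non-negative, and it vanishes only if the section $v$ vanishes near $\psi$. The resulting form is multiplied by $\nu$ under $\ol{R_{m-1}}$, so it is invariant on $\Phi^-A$.

Secondly, let $a$ be a lift of $\varpi^nI_{m-1}$. Then every eigenvalue $\zeta$ of $a$ on $A_{V_m}$ satisfies $|\zeta|\leq1$. Indeed, lift an eigenvector to $v\in A$, and write $\operatorname{av}_{V'}$ for the average over a lattice $V'\subset V_m$. For $V'$ large, $\operatorname{av}_{V'}(av)=\zeta\operatorname{av}_{V'}(v)$ and $\operatorname{av}_{V'}(v)\ne0$. Since $a^{-1}V'a\supset V'$, we have
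$$\|\operatorname{av}_{V'}(av)\|=\|\operatorname{av}_{a^{-1}V'a}(v)\|\leq\|\operatorname{av}_{V'}(v)\|.$$

Now suppose that $e_i\ne0$ with $i\geq1$, and take $A=(\Phi^-)^{ir_0-1}Z_{i+1}$. It is unitarizable by Lemma \ref{lem:unitary} and the first observation. By \eqref{eq:der}, $A_{V_m}=\nu^{1/2}Z_{i+1}^{(ir_0)}$ is non-zero, and $a$ acts on it by a scalar of absolute value $\nu(a)^{(1-is)/2}$. Since $\nu(a)<1$, we get $is\leq1$.
\end{proof}

\subsection{Rankin--Selberg functionals}

Let $\cS$ be the Schwartz space of row vectors in $F^r$, with $G$ acting by right translation. Let $\Omega=\C[X]$, viewed as a representation of each $G_m$ through the determinant. For a representation $\pi$ of $\ol G$, the product $\pi\otimes\pi^c$ descends to $G$. For $x\in\R$ and $0\leq j\leq r$, put
\begin{align*}
T(\pi,x)&=\Hom_G\big(\pi\otimes\pi^c\otimes\Omega\nu^x\otimes\cS,\C\big),\\
T_j^\bullet(\pi,x)&=\Ext^\bullet_{G_{r-j}}\big(\pi^{(j)}\otimes(\pi^{(j)})^c\otimes\Omega\nu^x,\C\big).
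\end{align*}

\begin{lemma}\label{lem:RS}
If $T_j^\bullet(\pi,x)=0$ for all $j\neq j_0$, then $T(\pi,x)\cong T_{j_0}^0(\pi,x)$. The same holds for the pull-back of $\ol G$ by an algebraic automorphism of $G$.
\end{lemma}

\begin{proof}
We use Shapiro's lemma for $\Ext$ (\emph{cf.} \cite[\S2]{Pra}) and the exactness of coinvariants under $V_m$.

Evaluation at $0$ gives an exact sequence $0\to\ind_{R_r}^G\C\to\cS\to\C\to0$. Integration over $R_r\backslash G=F^r\smallsetminus\{0\}$ transforms by $\nu^{-1}$. Hence there is a long exact sequence whose middle terms have degree zero part $T(\pi,x)$, and whose outer terms are $T_0^\bullet(\pi,x)$ and $\mathcal E_r(\pi)$. Here, for a representation $A$ of $\ol{R_m}$, we put
$$\mathcal E_m(A)=\Ext^\bullet_{R_m}\big(A\otimes A^c\otimes\Omega\nu^{x-1},\C\big).$$

Now tensor \eqref{eq:BZ} with $A^c\otimes\Omega\nu^{x-1}$. The quotient contributes
$$\Ext^\bullet_{G_{m-1}}\big(\Psi^-A\otimes(\Psi^-A)^c\otimes\Omega\nu^x,\C\big).$$
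For the subrepresentation, Shapiro's lemma again introduces a factor $\nu^{-1}$. Taking coinvariants under $V_m$, we find that it contributes
$$\Ext^\bullet_{R_{m-1}}\big(A_{V_m,\psi}\otimes(A_{V_m,\psi})^c\otimes\Omega\nu^{x-2},\C\big)=\mathcal E_{m-1}(\Phi^-A).$$
Iterating down to $R_1=\{1\}$ gives a chain of long exact sequences whose successive outer terms are the $T_j^\bullet(\pi,x)$. This proves the lemma, and no special property of the cover was used.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}

Put $e_y=0$ for real $y\notin\Z_{\geq0}$. Fix an integer $k>1/s$, and let $\pi=Z_k$ and $r=kr_0$. We claim that for all real $x$,
\begin{equation}\label{eq:T}
\dim T(\pi,x)=\frac{|X|}{c_r^2}\,e_{x/s}^2.
\end{equation}
By Lemma \ref{lem:vanish}, $e_i=0$ for $i\geq k$, and in particular $\pi^{(r)}=0$. So only the terms $T_j^\bullet$ with $j=ir_0$ and $0\leq i<k$ can be non-zero.

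By \eqref{eq:der}, the central element $z=\varpi^nI_{r-j}$ acts on $\pi^{(j)}\otimes(\pi^{(j)})^c\otimes\Omega\nu^x$ by $\nu(z)^{x-is}$. Hence $T_j^\bullet(\pi,x)=0$ unless $x=is$. For $x=is$, the space $T_j^0(\pi,x)$ consists of the $\ol{G^\circ_{r-j}}$-invariant sesquilinear forms on the unitarizable representation $\pi^{(j)}\nu^{is/2}$. By \eqref{eq:der} and Lemma \ref{lem:size}(1), its dimension is
$$\dim\End_{\ol{G_{r-j}^\circ}}(\pi^{(j)})=\frac{c_{r-j}^2}{c_r^2}\,e_i^2\cdot\frac{|X|}{c_{r-j}^2}.$$
Lemma \ref{lem:RS} now gives \eqref{eq:T}.

Let $\iota(g)=w_0\,{}^tg^{-1}w_0$, where $w_0$ is the antidiagonal permutation matrix. The Fourier transform satisfies $\widehat{gf}(\xi)=\nu(g)^{-1}\widehat f(g^{-1}\xi)$ for column vectors $\xi$. So it identifies $\cS\nu^x$ with the pull-back of $\cS\nu^{1-x}$ by $\iota$. Therefore
$$T(\pi,x)\cong T(\pi^\iota,1-x),$$
where $\pi^\iota$ is the pull-back of $\pi$, a representation of the pull-back of $\ol G$.

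The derivative $(\pi^\iota)^{(j)}$ is obtained from the Jacquet module of $\pi$ for $(j,r-j)$ by taking Whittaker coinvariants in the first factor and pulling back by $\iota$. For $j=ir_0$, the second factor is $Z_{k-i}\nu^{is/2}$ by (K1), and its pull-back is $Z_{k-i}^\iota\nu^{-is/2}$. So \eqref{eq:der} holds for $\pi^\iota$, with $Z_{k-i}^\iota$ in place of $Z_{k-i}$. The proof of \eqref{eq:T} then applies to $\pi^\iota$ as well. As all $e_y$ are non-negative, we conclude that
$$e_y=e_{1/s-y}\qquad\text{for all }y\in\R.$$

Taking $y=0$ shows that $n_\rho=1/s$ is an integer and that $e_{n_\rho}=1$. For $0\leq i\leq n_\rho$, the representation $Z_{n_\rho}$ is a constituent of a product of twists of $Z_i$ and $Z_{n_\rho-i}$, so $e_ie_{n_\rho-i}\geq1$. This proves (1). Since $c_{n_\rho r_0}\geq1$ and $\wh(Z_{n_\rho})$ is an integer, the equality $e_{n_\rho}=1$ also gives (2).

For (3), it is enough to apply $w$ to the identity
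$$\sum_{i=0}^k(-1)^iZ[1,i]\times L[i+1,k]=0\qquad(k\geq1)$$
in $\cR$, which is proved as in the linear case. For $1\leq j\leq k$, let $A_j$ be the set of orderings of $1,\dots,k$ in which $l$ precedes $l+1$ exactly when $l<j$. Put $A_0=A_{k+1}=\emptyset$. The words of the $i$-th term form $A_i\sqcup A_{i+1}$, so the alternating sum has zero cuspidal Jacquet module. Every constituent involved occurs in $\rho\nu^s\times\dots\times\rho\nu^{ks}$, whose words are distinct. Distinct constituents thus have disjoint non-empty sets of words, and the identity follows. \qed

\subsection{Consequences}

By (K3), the polynomials $P_\rho$ determine the homomorphism $w$ on all of $\cR$. For the other covers we obtain the following.

\begin{corollary}\label{cor:wild}
Let $\pi$ be a discrete series representation of any Brylinski--Deligne cover of $G$, tame or wild. Let $\pi'$ be as in Lemma \ref{lem:KP}, so that $\pi'$ is a twist of $L_k$ for some $\rho$ and $k$. Let $P$ be the standard parabolic subgroup with $k$ equal blocks. Then
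$$\wh(\pi)=\frac{h_k}{e_1^k}\,\wh(r_P\pi).$$
\end{corollary}

\begin{proof}
Both $\wh(\pi)$ and $\wh(r_P\pi)$ are dimensions of twisted coinvariants of $\pi$ under $U\subset G^\circ$. So it suffices to prove the formula for $\pi'$. There $c_r\wh(\pi')=h_k$, and $c_r\wh(r_P\pi')=e_1^k$ by Lemma \ref{lem:size}(2).
\end{proof}

\begin{example}\label{ex:wild}
Let $r_0=1$. Then $s=1/n$, and the $Z_k$ are the exceptional representations \cite[\S I.2]{KP}. Since $\ol{G_1^\circ}$ is central, Lemma \ref{lem:size}(1) gives $e_1=|X|^{1/2}=n|n|_F^{-1/2}$. Hence $P_\rho(t)\neq(1+t)^n$ whenever $p\mid n$. For $n=2$ and $n=3$, Theorem \ref{thm:wild} determines the polynomial completely:
$$P_\rho(t)=1+2|2|_F^{-1/2}\,t+t^2\quad(n=2),\qquad P_\rho(t)=1+3|3|_F^{-1/2}(t+t^2)+t^3\quad(n=3).$$

For $F=\mathbb Q_2$ and $n=2$, we have $c_2=1$ and $e_1^2=8$, so $\wh(L_2)=7$ and $\wh(Z_2)=1$. A decomposition as in Theorem \ref{thm:main}(3) would make these the number of orbits and the number of free orbits of $\fS_2$ on a finite abelian group. That group would have order $8$, and its subgroup of fixed points would have order $6$, which is impossible. So \cite[Theorem 5.1]{ZouGG} does not extend to wild covers as stated, for any choice of the group $\cX(\lambda)$.
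\end{example}

\begin{thebibliography}{99}

\bibitem{BJ} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).

\bibitem{Banks} W. Banks, \emph{Heredity of Whittaker models on the metaplectic group}, Pacific J. Math. 185 (1998).

\bibitem{BLS} W. Banks, J. Levy and M. Sepanski, \emph{Block-compatible metaplectic cocycles}, J. reine angew. Math. 507 (1999).

\bibitem{Ber} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case)}, Lecture Notes in Math. 1041, Springer, 1984.

\bibitem{BZ} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

\bibitem{BH96} C. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(N)$ I: simple characters}, Publ. Math. IH\'ES 83 (1996).

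\bibitem{BH03} C. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).

\bibitem{BK} C. Bushnell and P. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton, 1993.

\bibitem{CS} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).

\bibitem{FS} J. Flikkema and M. Solleveld, \emph{Intertwining operators for representations of covering groups of reductive $p$-adic groups}, arXiv:2502.18128.

\bibitem{FP} D. Fratila and D. Prasad, \emph{Homological duality for covering groups of reductive $p$-adic groups}, arXiv:2106.00437.

\bibitem{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, J. Eur. Math. Soc. (2024).

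\bibitem{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of $\GL$-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem{KLZ} E. Kaplan, E. Lapid and J. Zou, \emph{Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field}, Represent. Theory 27 (2023); arXiv:2206.14731.

\bibitem{KS} E. Kaplan and D. Szpruch, \emph{A note on the representation theory of central extensions of reductive $p$-adic groups}, arXiv:2206.06905.

\bibitem{Kar} E. Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.

\bibitem{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem{Li} S. Li, \emph{Whittaker functionals for exceptional representations}, arXiv:2610.23169.

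\bibitem{MS} A. M\'inguez and V. S\'echerre, \emph{Types modulo $\ell$ pour les formes int\'erieures de $\GL_n$ sur un corps local non archim\'edien}, Proc. Lond. Math. Soc. 109 (2014).

\bibitem{PS} V. Pa\v sk\=unas and S. Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. 130 (2008).

\bibitem{Pra} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem{SZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. reine angew. Math. 517 (1999).

\bibitem{SS} V. S\'echerre and S. Stevens, \emph{Block decomposition of the category of $\ell$-modular smooth representations of $\GL_n(F)$ and its inner forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{SiZ} A. Silberger and E.-W. Zink, \emph{The characters of the generalized Steinberg representations of finite general linear groups on the regular elliptic set}, Trans. Amer. Math. Soc. 352 (2000).

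\bibitem{Tad} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986).

\bibitem{ZouST} J. Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, J. Inst. Math. Jussieu (2025); arXiv:2308.16143.

\bibitem{ZouGG} J. Zou, \emph{Gelfand--Graev representation as a Hecke algebra module of simple types of a finite central cover of $\GL(r)$}, arXiv:2502.07262.

\end{thebibliography}

\end{document}
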